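\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The curvature bound on length-minimizing discs]{A short proof of the curvature bound on length-minimizing discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{53C21, 53C23, 53C43}
\keywords{Alexandrov geometry, length-minimizing discs, Tutte embedding}

\begin{abstract}
We give a short proof that a length-minimizing disc in a $\CAT(\kappa)$ space is $\CAT(\kappa)$ in its pull-back metric. For the induced length metric, we show that the statement holds for light and for Lipschitz discs, but is false in general.
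\end{abstract}
\maketitle

\section{Introduction}
We simplify the proof of the theorem of Lytchak and Wagner \cite{LW} on length-minimizing discs, which for $\CAT(0)$ targets goes back to \cite{Pet99}, \cite{PS}. We also correct one point in its formulation.

A continuous map $f$ from the closed disc $\D$ to a metric space $Y$ defines distances on $\D$ in two ways. The \emph{length pseudodistance} is
$$\langle x-z\rangle_f:=\inf_\gamma \ell(f\circ\gamma)\,,$$
where $\gamma$ runs over the curves from $x$ to $z$ and $\ell$ denotes length. The \emph{pull-back pseudodistance} of \cite{Pet10} uses \emph{$\delta$-chains} instead, that is, sequences $x=x_0,\dots,x_m=z$ in $\D$ with Euclidean steps at most $\delta$:
$$\rho_\delta(x,z):=\inf\sum_{i}|f(x_{i-1})-f(x_i)|\,,\qquad \rho(x,z):=\lim_{\delta\to0}\rho_\delta(x,z)\,.$$
Identifying points at distance zero, we obtain spaces $\langle\D\rangle_f$ and $Z_f$, respectively.

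Following \cite{LW}, we call $f$ \emph{length-continuous} if $\langle x-z\rangle_f$ is finite and continuous on $\D\times\D$. We call $f$ \emph{length-minimizing} if no continuous $g:\D\to Y$ with the same boundary values satisfies $\ell(g\circ\gamma)\le\ell(f\circ\gamma)$ for all curves $\gamma$, with strict inequality for one of them.

\begin{Theorem}\label{thm:main}
Let $\kappa\in\R$ and let $Y$ be a $\CAT(\kappa)$ space. If $f:\D\to Y$ is length-continuous and length-minimizing, then $Z_f$ is $\CAT(\kappa)$.
\end{Theorem}

The hypotheses are exactly those of \cite[Theorem 1.1]{LW}, where the conclusion is stated for $\langle\D\rangle_f$. The proof there relies on \cite[Lemma 3.4]{LW}, attributed to \cite[Proposition 9.3]{PS}. In view of \cite[Section 2]{PS}, that lemma asserts that $\langle\D\rangle_f=Z_f$ for such maps. If one grants it, the two theorems are the same. However, the lemma fails in this generality, and so does the literal statement of the theorem:

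\begin{Proposition}\label{prop:example}
There is a length-continuous, length-minimizing map $f:\D\to\R^2$ such that $\langle\D\rangle_f$ is not $\CAT(0)$.
\end{Proposition}

So the literal statement cannot be proved, and Theorem \ref{thm:main} is a correction which keeps all of its generality. We recover the original conclusion in two main cases. Recall that a map is \emph{light} if its fibers are totally disconnected.

\begin{Corollary}\label{cor:literal}
If the map $f$ in Theorem \ref{thm:main} is light or Lipschitz, then $\langle\D\rangle_f=Z_f$. In particular, $\langle\D\rangle_f$ is $\CAT(\kappa)$.
\end{Corollary}

The Lipschitz case is the one used in the recent solution of the Plateau problem in \cite{LS}. Some comments on the proof are in order.

\begin{itemize}
\item The plan is Petrunin's \cite{Pet99}: tighten a fine graph and fill it with comparison triangles. In \cite{PS} and \cite{LW} the triangles may collapse, and much work goes into the topology of the resulting spaces and of their limit. Our main new step is to tighten the graph in $Y\times\R^3$ by minimizing an energy. The additional coordinates then satisfy the equations of Tutte's embedding theorem, so nothing collapses. We obtain polyhedral metrics on $\D$ itself and check directly that they converge uniformly to $\rho$.

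\item We need no information on the topology of $Z_f$. The connecting pseudometric, Moore's theorem, disc retracts, the reduction to light maps and the triangulation theorems for metric surfaces all drop out. So do the construction of minimizers by Zorn's lemma, Reshetnyak's majorization theorem and Kirszbraun's theorem.

\item Beyond textbook material, we use Tutte's theorem, the retractions of \cite{LP}, which are also used in \cite{LW}, and one warped product.

\item The proof of Theorem \ref{thm:main} ends in Section \ref{sec:main}. Sections \ref{sec:literal} and \ref{sec:example} only concern the relation between the two metrics.
\end{itemize}

\section{Preliminaries}

\subsection{Topology}
We identify $\D$ with a square by a bi-Lipschitz map. Triangulations of $\D$ are finite and simplicial, with straight edges. We write $V$ for the set of vertices and $\Gamma$ for the $1$-skeleton. We use Tutte's theorem \cite{Tut} in the form proved by Floater \cite{Flo}.

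\begin{Theorem}\label{thm:tutte}
Let $\tau:V\to\R^2$ send the boundary vertices, in their cyclic order, to distinct points of a circle. Assume that the value of $\tau$ at each interior vertex is a convex combination, with positive coefficients, of its values at the neighbors. Then the piecewise linear extension of $\tau$ to $\D$ is injective.
\end{Theorem}

\subsection{Metric geometry}
Distances are denoted by $|x-y|$. Let $h$ be any map into a metric space, not necessarily continuous. The \emph{$h$-length} of a sequence $x_0,\dots,x_m$ is $\sum|h(x_{i-1})-h(x_i)|$. The $h$-length of a curve is the supremum of the $h$-lengths of the sequences inscribed in it.

We fix a non-principal ultrafilter $\omega$ and regard $Y$ as a subset of its ultrapower $Y^\omega$.

\subsection{$\CAT(\kappa)$ spaces}
These are assumed complete and geodesic. The model surface is $M_\kappa$, and its diameter is $R_\kappa\in(0,\infty]$. We use the following facts from \cite[Part II]{BH}.

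\begin{enumerate}
\item[(A)] A complete geodesic space is $\CAT(\kappa)$ if and only if, for every quadrangle of perimeter $<2R_\kappa$, there is a quadrangle in $M_\kappa$ with the same side lengths and with diagonals at least as long (1.11).

\item[(B)] Ultrapowers of $\CAT(\kappa)$ spaces are $\CAT(\kappa)$ (3.10). Spherical joins of $\CAT(1)$ spaces are $\CAT(1)$ (3.15), and so are their gluings along isometric complete $\pi$-convex subsets (11.1). Completed spaces of directions are $\CAT(1)$, except that points at distance $\pi$ need not be joined by geodesics (3.19).

\item[(C)] A finite connected $2$-complex of triangles from $M_\kappa$ is locally $\CAT(\kappa)$ if all simple loops in the links of its vertices have length $\ge2\pi$ (5.2, 5.6). If, moreover, $\kappa\le0$ and the complex is simply connected, it is $\CAT(\kappa)$ (4.1).

\item[(D)] If a compact, geodesic, locally $\CAT(\kappa)$ space is not $\CAT(\kappa)$, then it contains a shortest isometrically embedded circle, and this circle has length $<2R_\kappa$ (4.16).
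\end{enumerate}

The next statement is contained in \cite[Theorem 1.1]{LP}.

\begin{Theorem}\label{thm:retract}
Let $K$ be a closed convex subset of a $\CAT(1)$ space, contained in a ball of radius $<\frac\pi2$ around one of its points. Then there is a $1$-Lipschitz retraction onto $K$ which strictly shortens every curve of finite positive length not contained in $K$.
\end{Theorem}

We also need an elementary estimate.

\begin{Lemma}\label{lem:ball}
Let $a,b,x$ be points of a $\CAT(\kappa)$ space with $|a-x|+|x-b|\le s<R_\kappa$, and let $m$ be the midpoint of $a$ and $b$. Then $|m-x|\le\frac s2$.

Hence a closed curve of length $l<2R_\kappa$ lies in a closed ball of radius $\frac l4$. If the curve is simple, it lies in a ball of smaller radius.
\end{Lemma}

\begin{proof}
By comparison, it suffices to prove the inequality in $M_\kappa$. There $|m-x|<\frac12R_\kappa$, because on the unit sphere $\cos|m-x|$ is a positive multiple of $\cos|a-x|+\cos|b-x|$. If $x'$ is the reflection of $x$ in $m$, then
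$$2|m-x|=|x-x'|\le|x-a|+|a-x'|=|x-a|+|b-x|\,.$$
Equality forces one of $a,b$ to lie between $x$ and the other.

For a closed curve, choose $a,b$ to bisect its length and put $s=\frac l2$. Suppose that the curve is simple and that $|m-x|=\frac l4$ for one of its points $x$. Then the subarcs from $x$ to $a$ and to $b$ are geodesics, and one contains the other. So $x\in\{a,b\}$ and $|a-b|=\frac l2$. The two halves of the curve are then geodesics and coincide, a contradiction.
\end{proof}

\subsection{A thickening of the target}\label{sec:thick}
After rescaling, $\kappa\ge0$ or $\kappa=-1$. For a $\CAT(\kappa)$ space $Y$ we metrize $Y\times\R^3$ as follows. If $\kappa\ge0$, we take the product metric. If $\kappa=-1$, we set
$$\cosh|(y,\zeta)-(y',\zeta')|=\sqrt{1+|\zeta|^2}\,\sqrt{1+|\zeta'|^2}\,\cosh|y-y'|-\zeta\cdot\zeta'\,.$$
This is the warped product $\mathbb H^3\times_{\cosh r}Y$, where $r$ is the distance to a point of $\mathbb H^3$. For $Y=\R$ it is the hyperboloid model of $\mathbb H^4$.

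In both cases $Y\times\R^3$ is $\CAT(\kappa)$; see \cite[Theorem 1.1]{AB}. The formulas show that $Y\times\{0\}$ is isometric to $Y$ and that the projection to $Y$ is $1$-Lipschitz. Along a geodesic, the $\R^3$-component is a linear combination of its values at the ends.

\section{Metrics induced by maps}
In this section $f:\D\to Y$ is length-continuous. By definition,
\begin{equation}\label{eq:order}
|f(x)-f(z)|\le\rho_\delta(x,z)\le\rho(x,z)\le\langle x-z\rangle_f\,.
\end{equation}
So the pseudometrics $\rho_\delta$ and $\rho$ are continuous, and $Z_f$ is compact. By Dini's theorem, $\rho_\delta\to\rho$ uniformly. Bisecting almost minimal $\delta$-chains therefore gives approximate midpoints for $\rho$, and $Z_f$ is geodesic.

\subsection{Semicontinuity}
The advantage of $\rho$ is its stability under perturbations of $f$. The argument is from \cite[Section 2]{Pet10}.

\begin{Lemma}\label{lem:lsc}
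For every $\eps>0$ there is $\delta>0$ with the following property. Let $h$ map a $\delta$-chain from $x$ to $z$ into a metric space containing $Y$, and let $|h-f|\le\delta$ on the chain. Then the chain has $h$-length at least $\rho(x,z)-\eps$.
\end{Lemma}

\begin{proof}
Fix $\sigma>0$ with $\rho\le\rho_\sigma+\frac\eps2$ and partition $\D$ into $M$ sets of diameter $\le\sigma$. Put $\delta=\min\{\sigma,\frac\eps{8M}\}$. Jump from $x$ to the last point of the chain lying in the same set, make one step along the chain, and repeat. This selects a $\sigma$-chain from $x$ to $z$ with at most $2M$ points and no larger $h$-length. Its $f$-length is at least $\rho_\sigma(x,z)$ and exceeds its $h$-length by at most $4M\delta\le\frac\eps2$.
\end{proof}

\subsection{Approximation by graphs}
Let $P\subset\D$ be a simple polygonal arc from $x$ to $z$. We call a map $h:P\to Y$ \emph{$\eta$-good} if $|h-f|\le\eta$ and the $h$-length of $P$ is at most $\rho(x,z)+\eta$. Applying Lemma \ref{lem:lsc} to the three pieces into which points $a,b$ cut $P$, we see that
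\begin{equation}\label{eq:subarc}
\text{the subarc from $a$ to $b$ has $h$-length }\rho(a,b)+o(1)\,,
\end{equation}
uniformly as $\eta\to0$. The rerouting in the next proof is an approximate version of \cite[Lemma 6.1]{PS}.

\begin{Lemma}\label{lem:arcs}
Given $\eta>0$ and $k$ pairs of distinct points in $\D$, there are simple polygonal arcs $P_1,\dots,P_k$ joining these pairs and a map $h:\bigcup P_j\to Y$ which is $\eta$-good on every $P_j$.
\end{Lemma}

\begin{proof}
For $k=1$, take a sufficiently fine chain $x_0,\dots,x_m$ of $f$-length at most $\rho(x_0,x_m)+\eta$. Run along the broken line through these points, assigning the value $f(x_i)$ from $x_i$ until just before $x_{i+1}$. Erasing loops leaves an arc with an $\eta$-good map.

For the inductive step, take $P_1,\dots,P_{k-1}$ and $h$ with a much smaller constant $\eta'$. Join the last pair by an arc $P$ with an $\eta'$-good map $h'$. Walk along $P$. On meeting an arc $P_j$ not used before, follow $P_j$ to the last point of $P$ lying on $P_j$, and continue from there. There are fewer than $k$ such detours, and the retained pieces of $P$ meet the old arcs only in their ends. Extend $h$ to these pieces by $h'$.

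Compare the $h$-length of the new curve with the $h'$-length of $P$. By \eqref{eq:subarc}, each detour costs $o(1)$ as $\eta'\to0$. Each end of a retained piece costs at most $2\eta'$. For small $\eta'$, erasing loops therefore gives the required arc $P_k$.
\end{proof}

\begin{Lemma}\label{lem:graph}
For every $\eps>0$ there are a triangulation of $\D$ of mesh $\le\eps$ and a map $h:V\to Y$ with $|h-f|\le\eps$, such that any $u,v\in V$ are joined by a sequence of adjacent vertices of $h$-length at most $\rho(u,v)+\eps$.
\end{Lemma}

\begin{proof}
It suffices to obtain the bounds with $19\eps$ in place of $\eps$. Fix a triangulation $T_0$, with vertex set $V_0$, whose triangles have Euclidean diameter and $\rho$-diameter at most $\eps$. Since $Z_f$ is geodesic, there is a finite set $F\supset V_0$ such that any $x,z\in V_0$ are joined by a sequence in $F$ whose $\rho$-steps are at most $\eps$ and add up to $\rho(x,z)$.

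Apply Lemma \ref{lem:arcs} to all pairs in $F$ at $\rho$-distance $\le\eps$. Take $\eta\le\eps/\#F$ so small that the error in \eqref{eq:subarc} is at most $\eps$. Subdivide $T_0$ so that all the arcs become edge paths. Then any $x,z\in V_0$ are joined by an edge path of $h$-length at most $\rho(x,z)+\eps$.

Define $h$ at the remaining vertices one at a time, by copying its value from a neighbor. Do this first along each edge of $T_0$ and then inside each triangle of $T_0$. Every vertex $v$ is now joined to one of the arcs by an edge path which stays in a triangle of $T_0$ and on which $h$ is constant. In particular, $|h-f|\le2\eps$. Continue this path to an end of the arc and then, along at most one more arc, to a point $x\in V_0$. The whole path has $h$-length at most $4\eps$, and $\rho(v,x)\le5\eps$ by \eqref{eq:subarc}. Joining $u$ and $v$ to $V_0$ in this way gives the bound $\rho(u,v)+19\eps$.
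\end{proof}

\section{Length-minimizing maps}
Let $f$ be as in Theorem \ref{thm:main}. Call a map $g$ from $\D$ to a metric space \emph{dominated} if $|g(x)-g(z)|\le\langle x-z\rangle_f$ for all $x,z$. Such a map is continuous and satisfies $\ell(g\circ\gamma)\le\ell(f\circ\gamma)$ for all curves $\gamma$.

Minimality enters only through the following lemma. It is a variant of \cite[Lemmas 4.4, 4.5]{LW}, and the use of the join is taken from \cite{LP}.

\begin{Lemma}\label{lem:unique}
Let $B\subset Y$ be a closed ball of radius $<\frac12R_\kappa$ and let $O\subset\D\setminus\partial\D$ be open with $f(\partial O)\subset B$. Then $f(O)\subset B$. Moreover, if $Y'\supset Y$ is $\CAT(\kappa)$ and a dominated map $g:\D\to Y'$ equals $f$ outside $O$, then $g=f$.
\end{Lemma}

\begin{proof}
After rescaling, $Y'$ is $\CAT(1)$ and $B$ has radius $<\frac\pi2$. Regard $Y'\times Y'$ as the middle slice of the spherical join $Y'*Y'$. On this slice,
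$$\cos|(y_1,y_2)-(y_1',y_2')|=\tfrac12\big(\cos|y_1-y_1'|+\cos|y_2-y_2'|\big)\,,$$
with distances in $Y'$ truncated at $\pi$. Hence $G=(f,g):\D\to Y'*Y'$ is dominated, and we may identify $B$ isometrically with its diagonal copy. Let $\Psi:Y'*Y'\to B$ be the retraction of Theorem \ref{thm:retract}.

The maps $\Psi\circ G$ and $f$ agree on $\partial O$. So the map $\tilde f:\D\to Y$, equal to $\Psi\circ G$ on $O$ and to $f$ elsewhere, is dominated. Suppose that $G(x)\notin B$ for some $x\in O$. Join $x$ to $\partial O$ by a curve $\gamma$ in $\bar O$ with $\ell(f\circ\gamma)<\infty$. Then
$$\ell(\tilde f\circ\gamma)<\ell(G\circ\gamma)\le\ell(f\circ\gamma)\,,$$
contrary to minimality. Thus $g(x)=f(x)\in B$ for all $x\in O$. The first claim follows by taking $g=f$.
\end{proof}

\section{An existence result}
Let $Y$ be $\CAT(\kappa)$ and let $X:=Y^\omega\times\R^3$ be metrized as in Subsection \ref{sec:thick}.

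\begin{Proposition}\label{prop:tight}
Consider a triangulation of $\D$, a set $A\subset V$ containing all boundary vertices, a map $h:V\to Y$ and $\eta>0$. There is a map $q=(g,\zeta):V\to X$ such that:
\begin{enumerate}
\item $g=h$ on $A$, and $|q(u)-q(v)|\le|h(u)-h(v)|+\eta$ for every edge $uv$.
\item No change of $q$ on $V\setminus A$ shortens an edge without lengthening another.
\item The third coordinate $\zeta_3$ is positive, and $\tau=(\zeta_1,\zeta_2)/\zeta_3$ has an injective piecewise linear extension to $\D$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\tau_0$ place the boundary vertices in cyclic order on the unit circle. Put $\zeta^0=t\cdot(\tau_0,1)$ at these vertices and $\zeta^0=0$ at the others. For small $t>0$, the map $q^0=(h,\zeta^0)$ satisfies (1) with $\frac\eta2$ in place of $\eta$.

For an edge $uv$, let $\sigma_{uv}(q)$ be $\frac12|q(u)-q(v)|^2$ if $\kappa\ge0$, and $\cosh|q(u)-q(v)|$ if $\kappa=-1$. For large $N$, we minimize
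$$E(q)=\sum_{uv}\exp\big(N\cdot(\sigma_{uv}(q)-\sigma_{uv}(q^0))\big)$$
among all $q=(g,\zeta)$ with $g=h$ on $A$ and $\zeta=\zeta^0$ on $V\cap\partial\D$. Every competitor is an ultralimit of competitors with values in $Y\times\R^3$, so the latter give the same infimum. A minimizing sequence of these is bounded, and its ultralimit is a minimizer $q$.

Property (2) is immediate. If $m$ is the number of edges, then $E(q)\le E(q^0)=m$. Hence $\sigma_{uv}(q)\le\sigma_{uv}(q^0)+\frac1N\log m$, which gives (1) for large $N$.

Replacing $\zeta_3$ by $|\zeta_3|$ increases no distance, so we may assume $\zeta_3\ge0$. The gradient of $\sigma_{uv}$ with respect to $\zeta(v)$ has the form $\lambda\,\zeta(v)-\zeta(u)$ with $\lambda>0$. At an interior vertex $v$, minimality therefore gives
$$\lambda_v\,\zeta(v)=\sum_{u}w_{uv}\,\zeta(u)\,,\qquad \lambda_v>0,\quad w_{uv}>0\,,$$
where $u$ runs over the neighbors of $v$. A zero of $\zeta_3$ would thus spread to the boundary, where $\zeta_3=t$. So $\zeta_3>0$, and $\tau(v)$ is the average of the values $\tau(u)$ with the positive weights $w_{uv}\,\zeta_3(u)$. Theorem \ref{thm:tutte} gives (3).
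\end{proof}

\section{Main result}\label{sec:main}
Let $q$ be as in Proposition \ref{prop:tight} and assume that all its edges are shorter than $\frac12R_\kappa$. By (3), the values of $\zeta$ at the vertices of any triangle are linearly independent. So the three values of $q$ do not lie on a geodesic, and their comparison triangle in $M_\kappa$ is non-degenerate. These comparison triangles define a polyhedral metric $d$ on $\D$.

Extend $q$ to $\Gamma$ by geodesics. The $\CAT(\kappa)$ inequality, applied in each triangle, shows that $q:\Gamma\to X$ is $1$-Lipschitz with respect to $d$.

In the next proof, the local step is that of \cite{Pet99} and \cite[Proposition 5.2]{PS}. The map $\Pi$ in the global step is taken from the proof of \cite[Proposition 6.1]{LW}; see also \cite{Jost}.

\begin{Proposition}\label{prop:key}
Let $D\subset\D$ be a union of triangles which contains the inside of each of its Jordan curves. Assume that $A$ contains no point of the interior of $D$ in $\R^2$. Then each component $C$ of $D$ is $\CAT(\kappa)$ in the intrinsic metric induced by $d$.
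\end{Proposition}

\begin{proof}
The link of a vertex $v$ in $C$ contains a loop only if $v$ is an interior point of $D$. Suppose that the total angle at such a vertex is less than $2\pi$. By angle comparison, the directions of the edges at $q(v)$ form a closed polygon of length $<2\pi$ in the space of directions. By Lemma \ref{lem:ball} and the density of geodesic directions, some geodesic starting at $q(v)$ makes an acute angle with all these edges. Moving $q(v)$ slightly along it shortens all of them, contrary to (2).

By (C), the space $C$ is locally $\CAT(\kappa)$. It is simply connected, so we are done if $\kappa\le0$.

Let $\kappa>0$ and suppose that $C$ is not $\CAT(\kappa)$. Let $S\subset C$ be the circle given by (D). Rescale $C$ and $X$ so that $S$ has length $2\pi$. Then $\kappa<1$, and $C$ is $\CAT(1)$, again by (D).

The circle $S$ consists of finitely many chords of triangles. Extend $q$ to each chord by a geodesic of constant speed; then $q:S\to X$ is $1$-Lipschitz. The projection $(y,\zeta)\mapsto(\zeta_1,\zeta_2)/\zeta_3$ sends these geodesics to the corresponding chords of the embedded triangulation in (3). Whether two chords of a triangle cross depends only on the cyclic order of their ends, so $q|_S$ is a simple closed curve. By Lemma \ref{lem:ball}, it lies in a closed ball $K\subset X$ of radius $<\frac\pi2$.

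Let $H=S*\{o\}$ be the unit hemisphere with equator $S$ and pole $o$. By (B), the space $C\cup_SH$ is $\CAT(1)$. Define $\Pi:C\to H$ as follows. If $x$ has distance $r<\frac\pi2$ from $S$, then $\Pi(x)$ is the point of the geodesic $ox$ at distance $\frac\pi2-r$ from $o$. Otherwise $\Pi(x)=o$. For nearby points $x,x'$ of the first kind, consider the comparison triangle of $oxx'$. The points corresponding to $\Pi(x),\Pi(x')$ are the mirror images in the equator of those corresponding to $x,x'$. Since also $|o-\Pi(x)|$ is $1$-Lipschitz in $x$, the map $\Pi$ is $1$-Lipschitz.

Let $q'$ be the composition
$$C\xrightarrow{\ \Pi\ }S*\{o\}\xrightarrow{\ q*\mathrm{id}\ }K*\{o\}\xrightarrow{\ \Psi\ }K\,,$$
where $\Psi$ is given by Theorem \ref{thm:retract}. Then $q'$ is $1$-Lipschitz and equals $q$ on $S$. The first two maps send $C\setminus S$ to the complement of $K$, so $q'$ strictly shortens every segment disjoint from $S$.

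Some edge meets the inside of $S$, since a single triangle contains no closed geodesic. Replacing $q$ by $q'$ inside $S$ shortens this edge, lengthens no other and does not affect $A$. This contradicts (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We verify (A). Let $x_1,\dots,x_4\in\D$ form a quadrangle of $\rho$-perimeter $l<2R_\kappa$. Since $Z_f$ is geodesic, we can insert a fifth point $b$ on one of the sides so that $x_1$ and $b$ bisect the perimeter. Let $B\subset Y$ be a closed ball around the midpoint of $f(x_1)$ and $f(b)$, with radius strictly between $\frac l4$ and $\frac12R_\kappa$.

\emph{The polyhedral metrics.} Apply Lemma \ref{lem:graph} with $\eps=\frac1n$ to obtain triangulations and maps $h_n:V_n\to Y$. Let $D_n$ be the union of the triangles which $f$ maps into $B$. By Lemma \ref{lem:unique}, the inside of any Jordan curve in $D_n$ is mapped into $B$, and hence lies in $D_n$. Let $A_n$ be the set of vertices not in the interior of $D_n$.

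Proposition \ref{prop:tight}, with $\eta=1/(n\cdot\#V_n)$, gives maps $q_n=(g_n,\zeta_n)$. Their edge lengths tend to $0$ uniformly. For large $n$ we thus obtain polyhedral metrics $d_n$ on $\D$, in which the diameters of the triangles tend to $0$. The components of $D_n$ are $\CAT(\kappa)$ by Proposition \ref{prop:key}. For all $u,v\in V_n$,
\begin{equation}\label{eq:upper}
|g_n(u)-g_n(v)|\le d_n(u,v)\le\rho(u,v)+\tfrac2n\,.
\end{equation}

\emph{Convergence.} For $x\in\D$, choose $v_n\in V_n$ with $\lim_\omega v_n=x$ and set
$$g(x):=\lim\nolimits_\omega g_n(v_n)\in(Y^\omega)^\omega\,.$$
By \eqref{eq:upper} and \eqref{eq:order}, the map $g$ is well defined and dominated. Let $O$ be the interior of $f^{-1}(B)$ in $\R^2$. A point $x\notin O$ lies on $\partial\D$ or in a triangle not belonging to $D_n$. We can then choose $v_n\in A_n$, so $g(x)=f(x)$. By Lemma \ref{lem:unique}, $g=f$.

Take for $v_n$ a vertex at which $|g_n-f|$ is largest. It follows that, along a subsequence, $\sup|g_n-f|\to0$ on the vertices, and hence on the $1$-skeleta $\Gamma_n$.

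A $d_n$-geodesic between vertices $u,v$ contains a $\frac1n$-chain from $u$ to $v$ lying in $\Gamma_n$. The $g_n$-length of this chain is at most $d_n(u,v)$. So Lemma \ref{lem:lsc} gives $d_n(u,v)\ge\rho(u,v)-o(1)$. Together with \eqref{eq:upper}, this shows that
$$d_n\to\rho\quad\text{uniformly on }\D\times\D\,.$$

\emph{Comparison.} Join our five points cyclically by $d_n$-geodesics. Every point $x$ of this pentagon satisfies
$$|f(x_1)-f(x)|+|f(x)-f(b)|\le\rho(x_1,x)+\rho(x,b)\le\tfrac l2+o(1)\,.$$
By Lemma \ref{lem:ball}, for large $n$ the pentagon lies in a component $C_n$ of $D_n$. Distances in $C_n$ are bounded below by $d_n$ and above by lengths along the pentagon. Hence the sides of the quadrangle $x_1x_2x_3x_4$ in $C_n$ converge to its sides in $Z_f$. Its diagonals in $C_n$ are at least those in $Z_f$, up to $o(1)$. Apply (A) in $C_n$ and take a subsequential limit of the resulting quadrangles in $M_\kappa$. This gives the required quadrangle for $Z_f$.
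\end{proof}

\section{Light discs and Lipschitz discs}\label{sec:literal}
We now prove Corollary \ref{cor:literal}. By \eqref{eq:order}, we have to show $\langle x-z\rangle_f\le\rho(x,z)$. In both cases we use the following observation. If the steps and the $f$-lengths of a sequence of chains tend to $0$, then any Hausdorff limit of these chains is a connected subset of a fiber of $f$.

\begin{proof}[Proof for light maps]
Take $\frac1n$-chains from $x$ to $z$ with $f$-lengths tending to $L=\rho(x,z)$. Parametrize them by step maps $\gamma_n:[0,1]\to\D$ from $x$ to $z$, so that the part between $\gamma_n(s)$ and $\gamma_n(t)$ has $f$-length at most $L|s-t|+o(1)$. By the observation and lightness, parts whose $f$-lengths tend to $0$ have diameters tending to $0$. So $\gamma=\lim_\omega\gamma_n$ is continuous, and $f\circ\gamma$ is $L$-Lipschitz.
\end{proof}

\begin{proof}[Proof for Lipschitz maps]
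By \eqref{eq:order}, the projection $p:\D\to Z_f$ is Lipschitz, and $\ell(p\circ\gamma)=\ell(f\circ\gamma)$ for all curves $\gamma$. By the observation, $p$ has connected fibers. Hence preimages of continua are continua.

\emph{Step 1. If $\beta$ is a curve from $p(a)$ to $p(b)$ and $\mathcal H^1(p^{-1}(\beta))<\infty$, then $\langle a-b\rangle_f\le\ell(\beta)$.} We may assume that $\beta$ is a simple arc or a point. Cut it into small subarcs. Their preimages are continua of finite $\mathcal H^1$-measure, and so are arcwise connected. We obtain a curve from $a$ to $b$, of Euclidean length at most $2\mathcal H^1(p^{-1}(\beta))$, which passes through these preimages in order. As the subdivision is refined, these curves subconverge to a curve whose projection traverses $\beta$ monotonically.

\emph{Step 2. Pushing a curve towards a geodesic.} Since $Z_f$ is geodesic, we may assume that $\rho(x,z)$ is small. Let $c$ be the possibly constant geodesic from $p(x)$ to $p(z)$. As $p^{-1}(c)$ is connected, there is a polygonal curve $\gamma:[0,1]\to\D$ from $x$ to $z$ such that $\alpha=p\circ\gamma$ stays close to $c$. Thus we work in a ball of radius $<\frac14R_\kappa$ in $Z_f$, which is $\CAT(\kappa)$ by Theorem \ref{thm:main}.

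Let $\alpha_0(s)$ be the point of $c$ nearest to $\alpha(s)$, and let $u(s)$ be their distance. Let $\alpha_t(s)$ be the point between them at distance $\min\{t,u(s)\}$ from $c$. In our ball the projection to $c$ is Lipschitz, and geodesic contraction towards a point with ratio $\lambda$ is $\min\{1,2\lambda\}$-Lipschitz. So the curves $\alpha_t$ are Lipschitz, and almost everywhere on $\{u>t\}$ their speeds satisfy
$$|\alpha_t'|\le|\alpha_0'|+\tfrac{3t}{u}\,|\alpha'|\,.$$
Moreover, $\alpha_t=\alpha$ on $\{u\le t\}$ and $\alpha_0=\alpha$ on $\{u=0\}$. By dominated convergence,
\begin{equation}\label{eq:push}
\limsup_{t\to0}\ell(\alpha_t|_I)\le\ell(\alpha_0|_I)\quad\text{for every interval }I\,.
\end{equation}
By the coarea inequality, for almost every $t$ the set $u^{-1}(t)$ is finite and the level set $\{\operatorname{dist}(c,p(\cdot))=t\}$ has finite $\mathcal H^1$-measure. For such $t$, the curve $\alpha_t$ is a finite concatenation of pieces of $\alpha$ and of curves covered by Step 1.

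\emph{Step 3. Conclusion.} If $\rho(x,z)=0$, Step 2 gives $\langle x-z\rangle_f\le\ell(\alpha_t)\to0$. So the length pseudodistance descends to a continuous metric on $Z_f$. In general, for $t$ as above, the ends of any piece of $\alpha_t$ have distance in this metric at most the length of the piece. By \eqref{eq:push}, the same holds for $\alpha_0$. Thus $F(s)=\langle p(x)-\alpha_0(s)\rangle_f$ is Lipschitz and $|F'|\le|\alpha_0'|$ almost everywhere.

Identify $c$ with $[0,\rho(x,z)]$. Put $m(s)=\max_{[0,s]}\alpha_0$ and $J=\{m=\alpha_0\}$; this set contains $0$ and $1$. The function $F$ takes equal values at the two ends of each interval complementary to $J$. Hence
$$\langle x-z\rangle_f=\int_JF'\le\int_Jm'=\rho(x,z)\,.\qedhere$$
\end{proof}

\section{A ruled counterexample}\label{sec:example}
The disc in Proposition \ref{prop:example} is ruled by parallel segments, whose parametrizations pause on the graph of a very rough function. Functions with similar properties were studied in \cite{BLS}; we construct the one we need.

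\begin{Lemma}\label{lem:rough}
There is a continuous $\varphi:[0,1]\to(-3,3)$ with $\varphi(0)=\varphi(1)=0$ and the following property. Along every curve $c=(s,y)$ in $[0,1]\times\R$ from $(0,0)$ to $(1,0)$ of length at most $2$, the function $y-\varphi(s)$ changes sign infinitely often.
\end{Lemma}

\begin{proof}
Put $a_n=8\cdot4^{-n}$ and $\varphi(s)=\sum_{n\ge1}a_n\sin(2\pi b_ns)$, with integers $b_n$ to be chosen. Let $\varphi_n$ be the partial sums, with $\varphi_0=0$, and consider the bands
$$U_n=\{(s,y):|y-\varphi_n(s)|\le\tfrac12a_{n+1}\}\,.$$
We inductively choose $b_n$ and $w_n>0$, independent of $c$, so that $c$ has a piece in $U_n$ on which $s$ changes by at least $w_n$. Since $c$ lies in $U_0=\{|y|\le1\}$, we can start with $w_0=1$.

Put $N=4/a_{n+2}$. Choose $b_{n+1}$ so large that every interval of length $w_n$ contains $N+1$ consecutive extrema of $\sin(2\pi b_{n+1}s)$. Note that $|\varphi-\varphi_{n+1}|\le\frac13a_{n+1}$. So over a maximum, $U_n$ lies strictly below both $U_{n+1}$ and the graph of $\varphi$. Over a minimum, it lies strictly above both. Hence $y-\varphi(s)$ changes sign at least $N$ times along $c$, and $c$ crosses $U_{n+1}$ at least $N$ times.

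One of these crossings has length at most $\frac2N=\frac12a_{n+2}$. On it, $y-\varphi_{n+1}(s)$ changes by $a_{n+2}$, so $\varphi_{n+1}(s)$ changes by at least $\frac12a_{n+2}$. We can therefore take $w_{n+1}=a_{n+2}/(2\max|\varphi_{n+1}'|)$. This completes the induction. Since $N\to\infty$ with $n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Identify $\D$ with $[0,1]\times[-7,7]$ and set
$$f(s,t)=\big(s,\varphi(s)+\psi(t)\big)\,,\qquad\psi(t)=\operatorname{sign}(t)\cdot\max\{|t|-1,0\}\,.$$

Each vertical segment of $\D$ is mapped monotonically onto a straight segment of length $12$. Let $g$ have the same boundary values as $f$ and increase no lengths. Then $g(s,t)$ lies within $6+\psi(t)$ of the lower end of this segment and within $6-\psi(t)$ of its upper end. So $g=f$, and $f$ is length-minimizing.

The map $f$ sends $\{|t|>1\}$ homeomorphically onto $\{0<|y-\varphi(s)|\le6\}$. Hence horizontal segments in the latter set lift to curves in $\D$. Suppose that $\varphi$ oscillates by less than $\eta\le1$ between $s$ and $s'$. From $(s,t)$ move vertically, at cost at most $2\eta$, until $2\eta\le|\psi|\le6-2\eta$. Follow the lift of a horizontal segment to the abscissa $s'$, and then move vertically to $(s',t')$. This shows
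$$\langle(s,t)-(s',t')\rangle_f\le|s-s'|+|t-t'|+5\eta\,.$$
Thus $f$ is length-continuous.

The segments $\{0\}\times[-4,4]$ and $\{1\}\times[-4,4]$ project to geodesics in $\langle\D\rangle_f$, with midpoints $(0,0)$ and $(1,0)$. Their corresponding ends are at distance $1$, because the horizontal segments $y=\pm3$ lift. If $\langle\D\rangle_f$ were $\CAT(0)$, convexity of the metric would put the midpoints at distance at most $1$. So some curve $\gamma=(s,t)$ from $(0,0)$ to $(1,0)$ would satisfy $\ell(f\circ\gamma)\le2$.

By Lemma \ref{lem:rough}, $\psi(t)$ changes sign infinitely often along $\gamma$. So $\gamma$ crosses the strip $\{|t|\le1\}$ infinitely often, which contradicts its uniform continuity.
\end{proof}

\section{Questions}
Two points remain open.

\begin{Question}
Let $f$ be as in Theorem \ref{thm:main} and assume that $\langle\D\rangle_f$ is $\CAT(\kappa)$. Must $\langle\D\rangle_f$ coincide with $Z_f$?
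\end{Question}

\begin{Question}
Is $Z_f$ still $\CAT(\kappa)$ if the length pseudodistance of the length-minimizing map $f$ is finite but not continuous?
\end{Question}

For the induced length metric the second question was asked in \cite{LW}. Our proof uses continuity in Lemmas \ref{lem:lsc} and \ref{lem:graph}, and to make dominated maps continuous.

\end{document}
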